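# The braid group splits off the symplectic mapping class group of $T^*(G/B)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $G=SL_n$, Jin constructed a surjection onto the braid group from the group of $SU(n)$-equivariant symplectomorphisms of $T^*(G/B)$ whose graphs are asymptotic to the Steinberg variety. We construct such a surjection for every complex semisimple $G$, with no equivariance hypothesis. It is $C^0$-continuous and splits on $\pi_0$. In particular, the fibrewise Dehn twists generate a copy of the Artin group in every type, which solves a problem of Gong, Wang and Xue.

## 1. Introduction

Let $G$ be a simply connected complex semisimple group, $U$ a maximal compact subgroup, and $M=G/B=U/T$. Let $(W,S)$ be the Weyl group and $B_W$ its Artin group, with generators $\sigma_s$ for $s\in S$.

We regard $X=T^*M=U\times_T\mathfrak n$ as a real symplectic manifold with Liouville form $\theta$. The Springer map is $\mu[g,\nu]=\mathrm{Ad}_g\nu$. A covector $v$ takes the value $\mathrm{Re}\,\kappa(\mu(v),Y)$ on the vector field generated by $Y\in\mathfrak g$, where $\kappa$ is the Killing form. Fix a $U$-invariant Hermitian norm on $\mathfrak g$ and put $|v|=|\mu(v)|$. This defines a Riemannian metric on $M$, with distance $d$. Write $\bar v\in M$ for the base point of $v$.

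Consider two conditions on a symplectomorphism $\varphi$ of $X$.

**(I)** $|\mu(\varphi v)-\mu(v)|=o(|v|)$ as $|v|\to\infty$. Equivalently, the graph of $\varphi$ is asymptotic to the Steinberg variety.

**(II)** For each compact set $C$ of unit covectors $v$ with $\mu(v)$ regular nilpotent, $\varphi(Rv)=Rv$ for all $v\in C$ and all $R\gg0$.

Let $\mathcal G$ be the group defined by (I), let $\mathcal S$ be the subgroup defined by (I) and (II), and let $\mathcal S^U\subset\mathcal S$ consist of the $U$-equivariant elements. Then $\mathcal S$ is Jin's group $\mathrm{Sympl}_{\mathcal Z}(T^*\mathcal B)$, and $\mathcal S^U$ is its equivariant version [Jin, Def. 2.1]. We use Jin's topology: $\varphi_n\to\varphi$ means $C^\infty_{\rm loc}$ convergence with (I) holding uniformly in $n$. The group $\mathcal S^U$ contains the fibrewise Dehn twists $\tau_s$, recalled in §2.

### Previous results

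* Jin [Jin, Thm. 1.4] constructed a surjection $\mathcal S^U\to B_W$ for $G=SL_n$ and proved that it is a homotopy equivalence for $n\le3$. Jin conjectured that $\mathcal S\simeq\mathcal S^U\simeq B_W$ for every $G$.
* Gong, Wang and Xue [GWX, Thm. B] proved that in types $A,D,E$ the twists define a homomorphism $B_W\to\pi_0\mathcal S^U$. They obtain injectivity in type $A$ and state that it is open in types $D$ and $E$.

Jin's construction uses both equivariance and the geometry of type $A$. I know of no earlier homomorphism onto $B_W$ in other types, or on $\mathcal S$ in rank at least two.

### New results

Define the $C^0$-size of $\varphi\in\mathcal G$ by
$$\|\varphi\|=\sup_{v\in X}\frac{|\mu(\varphi v)-\mu(v)|+d(\overline{\varphi v},\bar v)}{1+|v|}.$$
If $\varphi_n\to\varphi$, then $\|\varphi^{-1}\varphi_n\|\to0$. This follows from uniformity of (I) outside a large compact set and from uniform convergence inside it.

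**Theorem 1.** *Let $G$ be any complex semisimple group.*

*(a) There is a homomorphism $\beta:\mathcal G\to B_W$ with $\beta(\tau_s)=\sigma_s$ for all $s$. There is $\varepsilon_0>0$ such that $\beta(\varphi)=1$ whenever $\|\varphi\|<\varepsilon_0$. In particular, $\beta$ is constant on path components.*

*(b) The twists $\tau_s$ satisfy the braid relations in $\pi_0\mathcal S^U$.*

*Consequently, for each $\Gamma\in\{\mathcal S^U,\mathcal S,\mathcal G\}$, the twists define an injection $B_W\to\pi_0\Gamma$ with left inverse $\beta$, and*
$$\pi_0\Gamma\cong\ker(\pi_0\Gamma\to B_W)\rtimes B_W.$$

This extends Jin's surjection theorem to all types, removes both equivariance and condition (II), and adds a splitting. It settles the problem of [GWX] in types $D,E$. In types $B,C,F,G$ it gives both the relations and faithfulness.

The map $\beta$ is categorical, as anticipated in [Jin, Rem. 1.5]. Let $\mathcal H$ be the category of bounded complexes of $\mathbb Q$-sheaves on $M\times M$ that are constructible for the $G$-orbits. It is monoidal under composition of kernels. It contains the standard invertible objects $\Delta_b$ for $b\in B_W$. Let $\overline{\mathcal H}$ be its quotient by all Kazhdan–Lusztig cells other than the identity and the subregular cells (see §4). Write $\mathrm{Pic}$ for the group of isomorphism classes of invertible objects.

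**Theorem 2.**

*(a) There is a homomorphism $\mathcal G\to\mathrm{Pic}\,\mathcal H$, $\varphi\mapsto K_\varphi$, with $K_{\tau_s}\cong\Delta_s[1]$. It is trivial on $\{\|\varphi\|<\varepsilon_0\}$ for some $\varepsilon_0>0$.*

*(b) The map $(b,j)\mapsto\Delta_b[j]$ is an isomorphism $B_W\times\mathbb Z\to\mathrm{Pic}\,\overline{\mathcal H}$.*

*(c) In rank at most two, it is also an isomorphism onto $\mathrm{Pic}\,\mathcal H$.*

Theorem 1(a) follows from Theorem 2(a),(b): define $\beta(\varphi)$ by requiring $K_\varphi\cong\Delta_{\beta(\varphi)}[j]$ in $\overline{\mathcal H}$ for some $j$. Part (c) proves a categorical form of Jin's conjecture for $SL_3$, $Sp_4$ and $G_2$. For these groups every $\varphi\in\mathcal G$, equivariant or not, acts on sheaves on $M$ as the braid $\beta(\varphi)$, up to shift.

I do not prove that $\ker\beta$ is contractible, so Jin's full conjecture remains open. For $SL_n$ with $n\ge4$, I do not compare $\beta$ with Jin's map outside the subgroup generated by the twists.

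**Sources of ideas.** Keating, Smith and Wemyss [KSW] split symplectic monodromy in other settings by classifying autoequivalences. The amplitude reduction in §4 adapts an argument of Hara and Wemyss [HW]. The injectivity in Theorem 2(b) is a variant of the faithfulness theorems in [KhS, BT, Je]. Quantizing a limit of compact Lagrangians is in the spirit of [GV]. The description of $X$ by adjoint orbits goes back to [Ar, ABB].

## 2. The twists and the braid relations

### 2.1 Twists

Give the fibres of $M\to G/P_s$ their $U$-invariant round metrics of curvature one. Let $r_s(v)$ be the length of the restriction of $v$ to the fibre. The covectors with regular $\mu(v)$ form the connected open set
$$X^\circ=\{v: r_s(v)>0\text{ for all }s\}.$$

Let $\phi_s^a$ be the Hamiltonian flow of $r_s$ on $\{r_s>0\}$. It covers the unit-speed geodesic flow of the fibres. It preserves the $U$-moment map $m(v)=\mathrm{Re}\,\kappa(\mu(v),\cdot)|_{\mathfrak u}$. Since a covector is determined by $\bar v$ and $m(v)$, these two properties characterize the flow. In particular, $\phi_s^{-\pi}$ extends to $X$ as the cotangent lift of the fibrewise antipodal map.

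A *profile* is a smooth function $\vartheta:\mathbb R\to\mathbb R$ with $\vartheta(r)+\vartheta(-r)=2\pi$ and $\vartheta(r)\to0$ as $r\to+\infty$. Put
$$\tau_s^\vartheta(v)=\phi_s^{-\vartheta(r_s(v))}(v).$$
This is $\phi_s^{-\pi}$ composed with the time-one flow of $u(r_s)$, where $u'=\pi-\vartheta$. As $u$ is even, $\tau_s^\vartheta$ extends to a $U$-equivariant symplectomorphism of $X$.

The group $G$ maps fibres to fibres, so $|\{r_s,\mu\}|\le Cr_s$. Therefore
$$|\mu(\tau_s^\vartheta v)-\mu(v)|\le C\,r_s(v)\,|\vartheta(r_s(v))|=o(|v|).$$
Thus $\tau_s^\vartheta\in\mathcal G$, and linear interpolation of profiles gives paths in $\mathcal G$. Jin's twist $\tau_s\in\mathcal S^U$ corresponds to a profile that vanishes for $r\gg0$. We also use the profiles
$$\vartheta_c(r)=\pi-2\arctan(r/c),\qquad c>0.$$

For regular $\lambda\in i\mathfrak t$, the Iwasawa decomposition shows that
$$\Theta_\lambda[g,\nu]=\mathrm{Ad}_g(\lambda+\nu)$$
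is a $U$-equivariant diffeomorphism from $X$ onto the adjoint orbit of $\lambda$.

**Lemma 2.1.** *If $\alpha_s(\lambda)>0$, then $\Theta_{s\lambda}^{-1}\Theta_\lambda=\tau_s^{\vartheta_c}$ for some $c>0$.*

*Proof.* Since $\mathrm{Re}\,\kappa(\lambda,\mathfrak u)=0$, we have $m(v)=\mathrm{Re}\,\kappa(\Theta_\lambda v,\cdot)|_{\mathfrak u}$. Hence $\Theta_{s\lambda}^{-1}\Theta_\lambda$ preserves $m$, and it suffices to compare base points.

By equivariance and continuity, we may take $v=[1,\nu]$ such that the component of $\lambda+\nu$ in the $\mathfrak{sl}_2$ of the simple root $\alpha_s$ is
$$A=\begin{pmatrix}\gamma/2&z\\0&-\gamma/2\end{pmatrix},\qquad \gamma=\alpha_s(\lambda),\quad z>0.$$
Then $r_s(v)$ is a fixed positive multiple of $z$. The base point of $\phi_s^a(v)$ is $g_aT$, where
$$g_a=\begin{pmatrix}\cos(a/2)&-\sin(a/2)\\ \sin(a/2)&\cos(a/2)\end{pmatrix}.$$
For $a=-\pi+2\arctan(z/\gamma)$, the first column of $g_a$ is an eigenvector of $A$ with eigenvalue $-\gamma/2$. Moreover, $g_a$ fixes $\ker\alpha_s$ and normalizes the nilradical of $\mathfrak p_s$. Hence $\mathrm{Ad}_{g_a}^{-1}(\lambda+\nu)\in s\lambda+\mathfrak n$, so $\Theta_{s\lambda}^{-1}\Theta_\lambda(v)$ has base point $g_aT$. ∎

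### 2.2 Proof of Theorem 1(b)

Take $\lambda$ dominant and regular. For any reduced word $w=s_l\cdots s_1$, Lemma 2.1 gives
$$\Theta_{w\lambda}^{-1}\Theta_\lambda=\tau_{s_l}^{\vartheta_{c_l}}\cdots\tau_{s_1}^{\vartheta_{c_1}}$$
with all $c_i>0$. Apply this to both reduced words of the longest element of $\langle s,s'\rangle$, and interpolate the profiles linearly. We obtain a smooth path $\varphi^a$, $a\in[0,1]$, of equivariant elements of $\mathcal G$, from $\varphi^0=\tau_s\tau_{s'}\cdots$ to $\varphi^1=\tau_{s'}\tau_s\cdots$. It remains to arrange (II) along the path.

For $0<\epsilon\le1$ put $\varphi^a_\epsilon(v)=\epsilon\varphi^a(v/\epsilon)$. This rescaling replaces each profile $\vartheta(r)$ by $\vartheta(r/\epsilon)$. For our profiles and $r>0$, the latter extends smoothly by zero to $\epsilon=0$. So, on $X^\circ$, the maps $\varphi^a_\epsilon$ and their inverses extend smoothly to $\epsilon=0$ by the identity.

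As $X$ is simply connected, the isotopy $\epsilon\mapsto\varphi^a_\epsilon$ has a Hamiltonian $H^a_\epsilon$ for $\epsilon>0$. Normalize it to vanish at a fixed point of $X^\circ$. Then $H$ is $U$-invariant and extends smoothly to $[0,1]^2\times X^\circ$.

Use a cylindrical, dilation-invariant metric on $X\setminus M$. Dilation by $R$ pulls $dH^a_\epsilon$ back to $dH^a_{\epsilon/R}$. Put $Q(v)=\sum_s|v|/r_s(v)$. The sets $\{Q\le j,\ |v|=1\}$ are compact in $X^\circ$. So there is an increasing function $C(j)$ such that, uniformly in $a$ and $\epsilon$,
$$|dH|,\ |dQ|\le C(j),\qquad |H|\le C(j)\log|v|\qquad\text{on }\{Q\le j,\ |v|\ge2\}.$$

Choose a smooth, nondecreasing, unbounded function $b\ge0$ that vanishes on $[0,2]$ and grows so slowly that $Rb'(R)\le1$ and $C(b(R))\le\log R$ wherever $b(R)>0$. Choose a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The invariant function
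$$\chi\big(b(|v|)-Q(v)\big)\,H^a_\epsilon(v)$$
extends smoothly by zero to $X$. Its differential is $O(\log^3|v|)$, so its Hamiltonian vector field is $O(|v|^{-1}\log^3|v|)$. Its flow $\psi^a_\epsilon$, with $\psi^a_0=\mathrm{id}$, therefore exists for $\epsilon\in[0,1]$ and moves $v$ a distance $o(1)$ as $|v|\to\infty$. Thus $\psi^a_\epsilon$ satisfies (I) uniformly in $a$ and $\epsilon$.

Fix $j$. If $Q(v)\le j$ and $|v|$ is large, the trajectory of $v$ stays where the cutoff equals one, so $\psi^a_\epsilon(v)=\varphi^a_\epsilon(v)$. Hence $(\psi_1^a)^{-1}\varphi^a$ satisfies (II) for all $a$. For $a\in\{0,1\}$, the map $\varphi^a$ satisfies (II), and the same equality shows that every $\psi^a_\epsilon$ does too. The three paths
$$(\psi^0_\epsilon)^{-1}\varphi^0,\qquad(\psi^a_1)^{-1}\varphi^a,\qquad(\psi^1_{1-\epsilon})^{-1}\varphi^1$$
therefore join $\varphi^0$ to $\varphi^1$ in $\mathcal S^U$. ∎

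## 3. The kernel of a symplectomorphism

An element of $\mathcal G$ is not assumed to be Hamiltonian or conical at infinity, and its derivatives are not controlled. We construct its kernel as a limit of sheaves attached to compact Lagrangians.

### 3.1 Results used

Put $k=\mathbb Q$. Let $D(Y)$ be the unbounded derived category of sheaves on a manifold $Y$. All functors are derived. Write $p:Y\times\mathbb R\to Y$ for the projection and $(t;\eta)$ for coordinates on $T^*\mathbb R$. For a Legendrian $\Lambda\subset(T^*Y\times\mathbb R,\ dt+\theta)$, put
$$\widehat\Lambda=\{(\eta\zeta,t;\eta):(\zeta,t)\in\Lambda,\ \eta>0\}.$$

For the microsupport calculus of [KS] in the unbounded setting, see [RS] and [AI, §2.2].

**(S1)** [KS, §5.4] We use the microlocal Morse lemma and the standard bounds for $SS$ under external products, proper direct images, and non-characteristic inverse images and tensor products. For a non-characteristic embedding $i$ of oriented manifolds, $i^!F$ is a shift of $i^*F$. If $V$ is a product of smoothly bounded open sets and $SS(k_V)\cap SS(F)$ lies in the zero section, then $\Gamma(V,F)\cong\Gamma(\overline V,F)$.

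**(S2)** [KS, §3.5 and Prop. 5.2.3] If $F\in D(Y\times\mathbb R)$ and $SS(F)\subset\{\eta\ge0\}$, then $p_*F\cong p_*(F|_{t>c})$ for every $c$.

**(S3)** [Ta, Lem. 3.3], [GS, Thm. 1.16] Let $u:Y\times E\to Y\times E'$ be induced by a linear map. If $(\zeta,e';\eta')$ lies in $SS(u_*F)\cup SS(u_!F)$, then there are $(\zeta_n,e_n;\eta_n)\in SS(F)$ with $\zeta_n\to\zeta$, $u(e_n)\to e'$ and $\eta_n\to{}^tu(\eta')$.

**(S4)** [Gu] Let $Y$ be closed and connected, and let $\Lambda$ lift a closed, connected, embedded exact Lagrangian in $T^*Y$. Consider bounded complexes on $Y\times\mathbb R$ that vanish for $t\gg0$ and whose microsupport outside the zero section lies in $\widehat\Lambda$. One of them, $F_\Lambda$, is simple along $\widehat\Lambda$ and constant of rank one for $t\ll0$. Every other one is $F_\Lambda\otimes p^*\mathcal L$ for a locally constant complex $\mathcal L$. So such a complex is simple exactly when it has rank one for $t\ll0$. (Guillermou imposes vanishing for $t\ll0$. Taking the fibre of $p^*p_*F\to F$ converts that convention to ours.)

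**(S5)** [GKS, §3] Given a smooth family of compact Legendrians $\Lambda_R$, $R>0$, a bounded complex microsupported on $\widehat\Lambda_1$ extends to a locally bounded complex on $Y\times\mathbb R\times(0,\infty)$. Outside the zero section, the extension is microsupported on the conic Lagrangian swept out by the family.

**(S6)** [KS, Cor. 7.5.12] Let $q$ be a proper submersion, and let $F$ be bounded and simple along its microsupport outside the zero section. Suppose a nonzero covector of the target has exactly one pullback lying in $SS(F)$, and that $SS(F)$ is transverse there to the subbundle of pulled-back covectors. Then $q_*F$ is simple at that covector.

### 3.2 Quantizations

Put $N=M\times M$, with $G$-orbits $O_w$ for $w\in W$. The Steinberg variety is
$$Z=\bigcup_wT^*_{O_w}N=\{(v,v'):\mu(v)+\mu(v')=0\}.$$
A complex has microsupport in $Z$ exactly when its cohomology sheaves are locally constant on the orbits [KS, Prop. 8.4.1]. Composition of kernels is written $\circ$. Its unit $\delta$ is the constant sheaf on the diagonal.

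For $\varphi\in\mathcal G$, choose $f$ with $\varphi^*\theta=\theta+df$. Put
$$L_\varphi=\{(\varphi v,-v)\}\subset T^*N,\qquad \Lambda_\varphi=\{(\varphi v,-v,\ t=-f(v))\}.$$
Condition (I) gives
$$\zeta_n\in L_\varphi,\quad \eta_n\to0^+,\quad\eta_n\zeta_n\to\zeta\quad\Longrightarrow\quad\zeta\in Z.\tag{1}$$

A *quantization* of $\varphi$ is an object $\mathcal K\in D(N\times\mathbb R)$ such that, for some choice of $f$,
$$SS(\mathcal K)\subset\widehat\Lambda_\varphi\cup\big(Z\times\{\eta=0\}\big)\qquad\text{and}\qquad p_*\mathcal K=0.$$
Its *kernel* is $K=p_!\mathcal K$. By (S3) and (1), $SS(K)\subset Z$. We call the quantization *normalized* if $K\circ k_M\cong k_M$.

By the microlocal Bertini–Sard theorem [KS, Prop. 8.3.12], the conormal bundles of all sufficiently small spheres about a point $z\in N$ meet $Z$ only in the zero section. Call an open ball $V$ about $z$ a *test ball* if this holds for its boundary and for all smaller concentric spheres. The Morse lemma then gives $K_z\cong\Gamma(\overline V,K)$.

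Let $\mathcal K^V\in D(\mathbb R)$ be the direct image of $\mathcal K|_{\overline V\times\mathbb R}$. Thus $K_z\cong\Gamma_c(\mathbb R,\mathcal K^V)$.

**Lemma 3.1.** *For a quantization $\mathcal K$ and a test ball $V$, the complex $\mathcal K^V$ has microsupport in $\{\eta\ge0\}$ and vanishes near $+\infty$. It is zero if $L_\varphi$ is disjoint from $-SS(k_{\overline V})$.*

*Proof.* Tensoring $\mathcal K$ with $k_{\overline V\times\mathbb R}$ is non-characteristic. By (S1), a nonzero covector $(t;\eta)\in SS(\mathcal K^V)$ has $\eta>0$ and comes from a point $(\zeta,t)\in\Lambda_\varphi$ with $-\zeta\in SS(k_{\overline V})$. By (1), these points form a compact set. So $\mathcal K^V$ is constant near $+\infty$, and it is constant everywhere if that set is empty. Finally, (S2) and (S1) give, for every $c$,
$$\Gamma((c,\infty),\mathcal K^V)\cong\Gamma(\mathbb R,\mathcal K^V)\cong\Gamma(V,p_*\mathcal K)=0.\qquad∎$$

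**Lemma 3.2.** *If $\varphi$ and $\varphi'$ have quantizations with kernels $K$ and $K'$, then $\varphi\varphi'$ has a quantization with kernel $K\circ K'$.*

*Proof.* Let $\mathcal E=u_!(\mathcal K\boxtimes\mathcal K')\in D(N\times N\times\mathbb R)$, where $u$ adds the two real coordinates. Apply (S3) to a point $(\zeta,\zeta',t;\eta)\in SS(\mathcal E)$. We find $\eta\ge0$, and there are two cases.

* If $\eta=0$, then $(\zeta,\zeta')\in Z\times Z$ by (1).
* If $\eta>0$, both real coordinates in the approximating sequence converge, because on $\Lambda_\varphi$ and $\Lambda_{\varphi'}$ they are continuous functions of the covector. So $t=t_1+t_2$ with $(\zeta/\eta,t_1)\in\Lambda_\varphi$ and $(\zeta'/\eta,t_2)\in\Lambda_{\varphi'}$.

For test balls $V,V'$, (S1) and the Künneth formula now give
$$\Gamma(V\times V',p_*\mathcal E)\cong\Gamma(\overline V\times\overline{V'}\times\mathbb R,\mathcal E)\cong\Gamma\big(\mathbb R,u_!(\mathcal K^V\boxtimes\mathcal K'^{V'})\big).$$
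By Lemma 3.1 and (S3), the last complex vanishes near $+\infty$ and has microsupport in $\{\eta\ge0\}$. Its sections vanish by (S2). Hence $p_*\mathcal E=0$.

Let $i:M^3\to M^4$ be the middle diagonal and $q_{13}:M^3\to N$ the outer projection. Put $\mathcal K''=q_{13*}i^*\mathcal E$. The map $i$ is non-characteristic, because $(0,v)\in Z$ forces $v=0$. So $i^*\mathcal E$ is a shift of $i^!\mathcal E$. Since $i^!$ commutes with $p_*$, we get $p_*\mathcal K''=0$.

By (S1), $SS(\mathcal K'')$ satisfies the required bound for $\varphi\varphi'$, with primitive $f\circ\varphi'+f'$. Base change and the Künneth formula give $p_!\mathcal K''\cong K\circ K'$. ∎

**Lemma 3.3.** *There is $\varepsilon_0>0$ such that, if $\|\varphi\|<\varepsilon_0$, every normalized quantization of $\varphi$ has kernel $\delta$.*

*Proof.* For each $w\ne e$, fix $z_w\in O_w$ and a test ball $V_w$ about $z_w$ whose closure misses the diagonal. By compactness and homogeneity there is $\varepsilon_0>0$ such that
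$$|\mu(v)+\mu(v')|+d(\bar v,\bar v')\ge\varepsilon_0(1+|v'|)$$
for all $w\ne e$ and all $(v,v')\in-SS(k_{\overline V_w})$.

If $\|\varphi\|<\varepsilon_0$, then $L_\varphi$ misses these sets, so $K_{z_w}=0$ by Lemma 3.1. Since $K$ is locally constant on each orbit, it is the direct image of a complex $\mathcal L$ on the diagonal. Then $\mathcal L\cong K\circ k_M\cong k_M$. ∎

**Lemma 3.4.** *Every $\varphi\in\mathcal G$ has a normalized quantization.*

*Proof.* Choose a smooth function $h:N\to[0,\infty)$ that equals $d^2$ near the diagonal and is positive off the diagonal. Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$, with $\chi'>0$ on $[0,1)$, and with $\chi=1$ on $[1,\infty)$. For $R>0$ put $h_R=R\,\chi(Rh)$ and
$$\Lambda_R=\{(\varphi v,\ v',\ t=-h_R(z)-f(v)):\ z\in N,\ (v,v')=dh_R(z)\}.$$
This lifts the compact exact Lagrangian $(\varphi\times\mathrm{id})(\mathrm{graph}\ dh_R)$.

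By (S5), extend $F_{\Lambda_1}$ to a complex $\mathcal F$ on $N\times\mathbb R\times(0,\infty)$. Locally uniformly in $R$, it vanishes for $t\gg0$ and has rank one for $t\ll0$. By (S4), each slice $F_R$ is simple along $\widehat\Lambda_R$. On $SS(\mathcal F)$, the $dR$-component is $\eta\,\partial_Rh_R\ge0$.

Let $\rho$ be the projection forgetting $R$, and put $\mathcal K=\rho_*\mathcal F$. By (S2) in the variable $t$, we have $p_*\mathcal F=0$, so $p_*\mathcal K=0$. By (S2) in the variable $R$,
$$\mathcal K\cong\rho_*(\mathcal F|_{R>n})\qquad\text{for every }n.\tag{2}$$

*The microsupport.* By (2) and (S3), every nonzero covector in $SS(\mathcal K)$ is a limit of points
$$(\eta_n\varphi(v_n),\ \eta_nv_n',\ t_n;\ \eta_n)\in\widehat\Lambda_{R_n},\qquad R_n\to\infty,\quad(v_n,v'_n)=dh_{R_n}(z_n).$$
If $h(z_n)\ge1/R_n$, then $v_n=0$ and $t_n=-R_n+O(1)$. This happens only finitely often, since $t_n$ converges. So $z_n$ approaches the diagonal. There $h=d^2$, so $-v_n'$ is the parallel transport of $v_n$ along the short geodesic. Hence $|v_n|=|v'_n|$ and $|\mu(v_n)+\mu(v_n')|\le C\,d(z_n)|v_n|$.

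If $\eta_n\to0$, this estimate and (I) place the limit in $Z\times\{\eta=0\}$.

Otherwise $v_n\to v$ and $v_n'\to-v$ for some $v$. Then $h_{R_n}(z_n)=-t_n-f(v_n)$ is bounded, which forces $R_nh(z_n)\to0$. The lengths
$$|v_n|=2R_n^2\,\chi'(R_nh(z_n))\,d(z_n)$$
are bounded, so $d(z_n)=O(R_n^{-2})$. Thus $h_{R_n}(z_n)=O(R_n^2d(z_n)^2)\to0$, and the limit lies in $\widehat\Lambda_\varphi$. So $\mathcal K$ is a quantization.

*The normalization.* Let $q:N\to M$ be the first projection, so that $K\circ k_M\cong p_!q_*\mathcal K$. For large $R$, the component $v'$ of $dh_R$ vanishes exactly on the diagonal and on $\{h\ge1/R\}$. In both cases $v=0$.

The diagonal contributes to $SS(q_*\mathcal F)$ the fixed Legendrian
$$\Lambda^0=\{(\varphi(0_x),-f(0_x)):x\in M\},$$
with zero $dR$-component. The other locus contributes the translate of $\Lambda^0$ by $-R$ in the variable $t$.

Put $c=\max_x|f(0_x)|$ and take $n$ large. On $\{R>n,\ t>c-n\}$, the complex $q_*\mathcal F$ is constant in $R$. By (2), $q_*\mathcal K$ agrees on $\{t>c-n\}$ with $q_*F_R$ for any $R>n$. Hence $q_*\mathcal K$ is bounded, vanishes for $t\gg0$, and has microsupport in $\widehat{\Lambda^0}$ outside the zero section.

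Each point of $\Lambda^0$ comes from exactly one point of $\Lambda_R$. At that point $\Lambda_R$ is transverse to $\{v'=0\}$, because $h_R(x,\cdot)$ has a nondegenerate minimum at $x$. So $q_*\mathcal K$ is simple by (S6), and it has rank one for $t\ll0$ by (S4). In the triangle
$$p_!q_*\mathcal K\to p_*q_*\mathcal K\to(q_*\mathcal K)|_{M\times\{t\}}\xrightarrow{+1}\qquad(t\ll0),$$
the middle term is zero. As $M$ is simply connected, $K\circ k_M$ is a shift of $k_M$. Shifting $\mathcal K$ normalizes it. ∎

### 3.3 Proof of Theorem 2(a)

Let $K$ and $K'$ be kernels of normalized quantizations of $\varphi$ and $\varphi^{-1}$. Lemmas 3.2 and 3.3 give $K\circ K'\cong\delta\cong K'\circ K$. So $K$ is invertible, and its isomorphism class $K_\varphi$ is independent of all choices. The same lemmas show that $\varphi\mapsto K_\varphi$ is multiplicative and trivial for $\|\varphi\|<\varepsilon_0$. In particular, it is constant along paths.

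We next check that $K_\varphi\in\mathcal H$. By (S1), $K_\varphi\circ-$ is an autoequivalence of the category of all complexes with microsupport in $Z$. In that category, $A$ has perfect stalks exactly when $R\mathrm{Hom}(P,A)$ is perfect for every compact object $P$ [GPS, §4]. Autoequivalences preserve this property, and $\delta$ has it. Hence so does $K_\varphi$.

It remains to compute $K_{\tau_s}$, and we may use the profile $\vartheta_1$. The orbit $O_s$ consists of pairs of distinct points in one fibre of $M\to G/P_s$. Let $d_s\in(0,\pi]$ be their distance in that fibre, and put
$$g=-2\log\sin(d_s/2).$$
This is a smooth, proper, nonnegative, $U$-invariant function on $O_s$.

Suppose $(v',-v)$ is a covector at $(x,y)\in O_s$ that restricts to $dg$ on $O_s$. Invariance gives $m(v')=m(v)$. The restriction of $v$ to the fibre has length $\cot(d_s/2)$ and points away from $x$. Thus $d_s=\vartheta_1(r_s(v))$, and §2.1 gives $v'=\tau_s^{\vartheta_1}(v)$.

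The set $\Omega=\{(z,t)\in O_s\times\mathbb R:t+g(z)<0\}$ is open with smooth boundary in the manifold $\overline O_s\times\mathbb R$. By the preceding paragraph, $k_\Omega$ satisfies the microsupport bound for $\tau_s^{\vartheta_1}$. It vanishes for $t>0$, so $p_*k_\Omega=0$ by (S2). Its kernel is $k_{O_s}[-1]$. Since $k_{O_s}\circ k_M\cong k_M[-2]$, normalization gives $K_{\tau_s}\cong k_{O_s}[2]=\Delta_s[1]$. ∎

## 4. Invertible kernels

### 4.1 Setup

We now write composition as juxtaposition. Give $\mathcal H$ the perverse t-structure, shifted so that $\delta$ lies in the heart. The simple objects are the intersection complexes $L_w$ of the orbit closures, with $L_e=\delta$. Put $\Delta_w=k_{O_w}[\ell(w)]$. We use the following standard facts; see [Ac, Ch. 7].

**(H1)** The $\Delta_w$ lie in the heart and are invertible. If $\ell(ww')=\ell(w)+\ell(w')$, then $\Delta_w\Delta_{w'}\cong\Delta_{ww'}$. This defines $\Delta_b$ for $b\in B_W$. There are distinguished triangles
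$$\delta\to\Delta_s\to L_s\xrightarrow{+1},\qquad L_s\to\Delta_s^{-1}\to\delta\xrightarrow{+1}.$$

**(H2)** If $sw<w$, then $L_sL_w\cong L_w[1]\oplus L_w[-1]$ and $\Delta_sL_w\cong L_w[-1]$. If $sw>w$, then $L_sL_w$ is a direct sum of objects $L_y$ with $sy<y$. These include $L_{sw}$, and every $L_y$ with $sy<y<w$ and $\ell(y)=\ell(w)-1$. The analogous statements hold for multiplication on the right.

Let $J$ be the set of $w\ne e$ with exactly one reduced word. For irreducible $W$ it is a two-sided cell containing $S$ [Lu, Prop. 3.8]. It follows, working factor by factor in general, that the triangulated subcategory $\mathcal H_2$ generated by the $L_w$ with $w\notin J\cup\{e\}$ is a two-sided ideal.

Let $\overline{\mathcal H}=\mathcal H/\mathcal H_2$ be the monoidal Verdier quotient. Since $\mathcal H_2$ is defined by a Serre subcategory of the heart, the bounded t-structure descends, with the Serre quotient as its heart. This heart has finite length, with simple objects $\delta$ and $L_x$ for $x\in J$.

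Let $\mathcal C\subset\overline{\mathcal H}$ be the ideal of objects whose cohomology has no composition factor $\delta$. Let $\mathcal A$ be its heart, and put $\mathbb L=\bigoplus_{x\in J}L_x$. The *colour* of $x\in J$, or of $L_x$, is the first letter of its reduced word. This is its unique left descent.

### 4.2 Five lemmas

**Lemma 4.1.** *Suppose a bounded t-structure has a finite-length heart with a single simple object $L$. Then every triangulated autoequivalence sends $L$ to a shift of $L$.*

*Proof.* Let the image $Y$ have lowest cohomological degree $a$ and highest degree $b$. There is a nonzero composite $Y\to L[-b]\to Y[a-b]$. As $Y$ has no negative self-extensions, $a=b$. As $\mathrm{End}\,Y$ is a division ring, the composite is invertible. ∎

**Lemma 4.2.** *Let $E$ be invertible in $\mathcal H$ or in $\overline{\mathcal H}$. Suppose $\delta$ occurs exactly once in its cohomology, in degree zero. Suppose that for every other composition factor $L$, the object $E^{-1}L$ is a simple object of the heart other than $\delta$. Then $E\cong\delta$.*

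*Proof.* Multiplying by $E^{-1}$ shows that $\mathrm{Hom}(E,L[i])=\mathrm{Hom}(L,E[i])=0$ for all such $L$ and all $i\le0$. Applying this to the highest and lowest cohomology of $E$, we see that $E$ lies in the heart, and that its simple quotients and subobjects are all $\delta$. The resulting nonzero endomorphism $E\to\delta\to E$ is invertible, because $\mathrm{End}\,E\cong\mathrm{End}\,\delta$. ∎

**Lemma 4.3.** *For invertible $K\in\overline{\mathcal H}$ and $x\in J$, the lowest and highest cohomological degrees of $KL_x$ depend only on the colour of $x$.*

*Proof.* Nonempty prefixes of elements of $J$ lie in $J$. So it suffices to compare $x$ with $y=xt>x$, where $x,y\in J$ and $t\in S$. Let $r$ be the last letter of $x$, so that $r\ne t$.

Each element of $J$ has a unique right descent. By (H2), right multiplication by $L_rL_t$ or by $L_tL_r$ therefore sends every simple object of $\mathcal A$ into $\mathcal C^{[-1,1]}$. Hence it sends $\mathcal C^{[a,b]}$ into $\mathcal C^{[a-1,b+1]}$.

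Also by (H2), $L_y[1]\oplus L_y[-1]$ is a summand of $L_xL_rL_t$. So $KL_x\in\mathcal C^{[a,b]}$ implies $KL_y\in\mathcal C^{[a,b]}$. The converse holds because $L_x[1]\oplus L_x[-1]$ is a summand of $L_yL_tL_r$. ∎

**Lemma 4.4.** *Let $x$ have colour $s$. Then $\Delta_wL_x$ lies in $\mathcal A$ if $ws>w$, and in $\mathcal A[-1]$ if $ws<w$. In particular, positive braids preserve $\mathcal C^{\ge0}$, and $\Delta_{w_0}[1]$ is t-exact on $\mathcal C$.*

*Proof.* By (H1) and (H2), each generator $\Delta_r$ preserves $\mathcal C^{\ge0}$. By Lemma 4.3 we may take $x=s$. If $ws>w$, the triangle $\Delta_w\to\Delta_{ws}\to\Delta_wL_s$ shows that $\Delta_wL_s$ also lies in $\mathcal C^{\le0}$. If $ws<w$, use $\Delta_wL_s\cong\Delta_{ws}L_s[-1]$. ∎

**Lemma 4.5.** *Let $Y\in\mathcal C$.*

*(i) If $\Delta_s^{-1}Y\in\mathcal C^{\ge0}$, then $\mathrm{Hom}(L_x,Y)=0$ for all $x$ of colour $s$.*

*(ii) Let $I\subset S$. If $Y\in\mathcal C^{\ge0}$ and $\mathrm{Hom}(L_x,Y)=0$ for all $x$ with colour in $I$, then $\Delta_w^{-1}Y\in\mathcal C^{\ge0}$ for all $w\in W_I$.*

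*(iii) If $Y\in\mathcal C^{\le0}$ and $\mathrm{Hom}(Y,L_x)=0$ for all $x$ of colour $s$, then $\Delta_sY\in\mathcal C^{\le0}$.*

*Proof.* (i) We have $\mathrm{Hom}(L_x,Y)=\mathrm{Hom}(L_x[1],\Delta_s^{-1}Y)=0$.

(ii) We need $\mathrm{Hom}(\Delta_wL_x[i],Y)=0$ for all $x\in J$ and $i\ge1$. By Lemma 4.4 this is automatic unless $i=1$ and the colour $s$ of $x$ satisfies $ws<w$. In that case $s\in I$ and $\Delta_wL_x[1]\in\mathcal A$. By (H1) and (H2), all composition factors of this object have colours in $I$. So the Hom group vanishes.

(iii) We need $\mathrm{Hom}(Y,\Delta_s^{-1}L_x[-i])=0$ for all $x\in J$ and $i\ge1$. This holds because $\Delta_s^{-1}L_x$ is $L_x[1]$ if $x$ has colour $s$, and lies in $\mathcal A$ otherwise. ∎

### 4.3 Proof of Theorem 2(b)

*Surjectivity.* Let $K\in\overline{\mathcal H}$ be invertible. By Lemma 4.1 we may shift $K$ so that $K\cong\delta$ in $\overline{\mathcal H}/\mathcal C$. Multiplication by any $\Delta_b$ preserves this property. Multiplying by a power of $\Delta_{w_0}$, we may also assume that $K\mathbb L\in\mathcal C^{[0,n]}$ for some $n\ge0$.

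Suppose $n>0$. Choose $w\in W$ of maximal length such that $Y=\Delta_wK\mathbb L$ lies in $\mathcal C^{\le n}$. Then $Y\in\mathcal C^{[0,n]}$. We claim that $H^0Y=0$.

Otherwise there is a nonzero map $L_x\to Y$. Let $s$ be the colour of $x$. If $sw<w$, then $\Delta_s^{-1}Y=\Delta_{sw}K\mathbb L$ lies in $\mathcal C^{\ge0}$, contradicting Lemma 4.5(i). So $sw>w$, and maximality gives $\Delta_sY\notin\mathcal C^{\le n}$. By Lemma 4.5(iii), $\mathrm{Hom}(Y,L_y[-n])\ne0$ for some $y$ of colour $s$.

The groups
$$\mathrm{Hom}(Y,L_y[i])=\mathrm{Hom}\big(\mathbb L,(\Delta_wK)^{-1}L_y[i]\big)$$
vanish for $i<-n$. So $(\Delta_wK)^{-1}L_y$ has lowest degree exactly $-n$. By Lemma 4.3 the same holds with $x$ in place of $y$. Hence there is a nonzero map $Y\to L_x[-n]$.

The composite $Y\to L_x[-n]\to Y[-n]$ induces $H^nY\twoheadrightarrow L_x\hookrightarrow H^0Y$, so it is nonzero. But $\mathrm{Hom}(Y,Y[-n])=\mathrm{Hom}(\mathbb L,\mathbb L[-n])=0$. This contradiction proves the claim.

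Thus $\Delta_{w_0}^{-1}\Delta_wK\mathbb L\in\mathcal C^{[0,n-1]}$. By induction, there is $b\in B_W$ such that $E=\Delta_bK$ satisfies $E\mathbb L\in\mathcal A$. Then $E$ is a t-exact autoequivalence of $\mathcal C$, so it permutes the $L_x$. Lemma 4.2 gives $E\cong\delta$.

*Injectivity.* We prove the following for positive braids $b,c$, by induction on the length of $b$:
$$\Delta_c^{-1}\Delta_b\mathbb L\in\mathcal C^{\ge0}\quad\Longrightarrow\quad c\text{ left-divides }b\text{ in the positive monoid}.\tag{3}$$

We may assume $c=\sigma_sc'$. Put $Y=\Delta_b\mathbb L$. Multiplying the hypothesis by $\Delta_{c'}$ gives $\Delta_s^{-1}Y\in\mathcal C^{\ge0}$. Since $\Delta_s^{-1}L_s=L_s[1]$, we have $b\ne1$. Write $b=\sigma_tb'$.

Suppose $t\ne s$, and let $w$ be the longest element of $\langle s,t\rangle$. Both $\Delta_s^{-1}Y$ and $\Delta_t^{-1}Y$ lie in $\mathcal C^{\ge0}$. Lemma 4.5(i),(ii) gives
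$$\Delta_{tw}^{-1}\Delta_{b'}\mathbb L=\Delta_w^{-1}Y\in\mathcal C^{\ge0}.$$
By induction, the positive lift of $tw$ left-divides $b'$. So the positive lift of $w$ left-divides $b$, and hence so does $\sigma_s$.

In either case $b=\sigma_sb''$ with $b''$ positive. The induction hypothesis for $b''$ and $c'$ now proves (3).

Finally, suppose $\Delta_a[j]\cong\delta$ with $a\in B_W$. Passing to $\overline{\mathcal H}/\mathcal C$ gives $j=0$. Since $W$ is finite, we can write $a=c^{-1}b$ with $b,c$ positive. By (3), each of $b,c$ divides the other, so $a=1$. ∎

This completes the proof of Theorem 1.

### 4.4 Proof of Theorem 2(c)

In rank one, $\mathcal H_2=0$. In rank two, $\mathcal H_2$ is generated by $L_{w_0}$, which is a shift of $k_N$. By part (b), it suffices to show that an invertible $E\in\mathcal H$ that is isomorphic to $\delta$ in $\overline{\mathcal H}$ is isomorphic to $\delta$ in $\mathcal H$.

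Lemma 4.1 gives $EL_{w_0}\cong L_{w_0}[j]$ for some $j$, and hence $E\circ k_M\cong k_M[j]$. If $j=0$, Lemma 4.2 finishes the proof. We now show that $j=0$.

The kernel $E$ acts as an autoequivalence of the category of locally constant complexes on $M$. Let $P$ corepresent the stalk functor at a point on this category. Its stalk is the chain complex $C_*(\Omega M;k)$ of the based loop space, placed in nonpositive degrees.

Put $P'=E\circ P[-j]$. It is bounded above, and
$$R\mathrm{Hom}(P',k_M)\cong R\mathrm{Hom}(P,k_M)\cong k.$$
As $M$ is simply connected, the top cohomology sheaf of $P'$ is therefore $k_M$, in degree zero. Choose $P\to P'$ inducing an isomorphism on $H^0$. Its cone is bounded above, is locally constant, and has no nonzero maps to shifts of $k_M$. So the cone is zero, and $E\circ P\cong P[j]$.

On the other hand, $\Gamma(M,P)$ is one-dimensional by Poincaré duality. So $k_N\circ P$ is bounded, and hence $A\circ P$ is bounded for every $A\in\mathcal H_2$. Since $E$ and $\delta$ are joined by morphisms with cones in $\mathcal H_2$, the complexes $E\circ P$ and $P$ have isomorphic cohomology in all sufficiently negative degrees.

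If $j\ne0$, the rational Betti numbers of $\Omega M$ would therefore be eventually periodic. But $\Omega M\simeq T\times\Omega U$, and $H_*(\Omega U;\mathbb Q)$ is a polynomial algebra on two generators. Its Betti numbers are unbounded. Hence $j=0$. ∎
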